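\documentclass[prd,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\Cu}{\mathcal{C}}

\begin{document}

\title{No Classicalization Without a Spherical Patch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the collapse of a thin shell of arbitrary shape in a shift-symmetric scalar theory, using the full nonlinear field equation. We prove that the shell does not classicalize if the largest solid angle on which it agrees with a sphere is below a fixed inverse power of its energy. The exact solution then stays smooth, weakly coupled and close to the free wave for all time, through every caustic. Next, we treat planar and cylindrical shells of finite size, for which our condition is optimal up to a constant. Finally, we scale up the deformation of a closed shell and show that the classicalization radius survives if and only if the shape contains an exactly spherical patch.
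\end{abstract}

\maketitle

\section{Introduction}

According to the {\it classicalization} proposal~\cite{DGGK}, some non-renormalizable theories protect themselves at high energy by forming extended classical objects. The standard test~\cite{DP,DGK} sends in a thin spherical shell and finds the {\it classicalization radius} $r_*$ at which it stops propagating freely. The proposal requires
\begin{equation}
 r_*\gg L_* , \label{necessary}
\end{equation}
where $L_*$ is the cutoff length.

Akhoury, Mukohyama and Saotome~\cite{AMS} argued that (\ref{necessary}) fails far from spherical symmetry. They showed that a slight flattening of the shell lowers $r_*$ locally, and that a planar collision shows no classicalization above the cutoff length. Their calculation is of first order in the interaction, and of first order in a deformation smaller than the thickness of the shell. It therefore cannot decide the fate of a strongly deformed closed shell. Such a shell still focuses, on caustics, and its sheets cross one another many times. Later studies of the collapse, analytic~\cite{PR} and numerical~\cite{BRT,RT}, kept spherical symmetry, and the general scattering problem is still described as challenging~\cite{BN}.

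The mathematical literature gives global solutions for small data~\cite{Lindblad,Stefanov} and for some data of large energy. These include outgoing short pulses~\cite{WW}, widely separated small pulses~\cite{AP}, and data with small angular derivatives~\cite{ZZ}. Passage through a focus has been analyzed for spherical pulses in semilinear equations~\cite{CR}. To our knowledge, none of these results covers a converging shell of large energy and general shape.

In this paper we prove a no-go theorem for such shells. It assumes no symmetry, no regularity of the wavefront and no expansion in the coupling, and it holds for every Lagrangian $P(X)$. We also prove a converse, which identifies the shapes for which (\ref{necessary}) survives an arbitrarily large deformation. The proof uses null forms~\cite{KM}, Alinhac's weighted energy identity~\cite{Alinhac}, and Tataru's idea of pairing plane waves with energy fluxes through null planes~\cite{Tataru} (see also~\cite{KRT}). We combine these into estimates whose small parameter is the quality of the focus, so that the energy can be large.

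Sec.~\ref{sec:review} recalls the spherical shell. In Sec.~\ref{sec:general} we state and prove the no-go theorem. We apply it to planar and cylindrical shells in Sec.~\ref{sec:planar}, and to closed shells in Sec.~\ref{sec:large}, where we also prove the converse. Sec.~\ref{sec:conclusion} summarizes the results and their limits.

Our metric has signature $(-+++)$. A dot between covectors denotes the Minkowski product, while $|\cdot|$ denotes the Euclidean norm of the components.

\section{A brief review of the spherical shell}
\label{sec:review}

We consider, in flat spacetime,
\begin{equation}
 {\cal L}=L_*^{-4}P(L_*^4X),\qquad X=-\tfrac12\,\p\phi\cdot\p\phi ,
\end{equation}
where $P$ is smooth near $0$ and $P'(0)=1$. This includes the models $P=X+X^n$ of~\cite{AMS}, the opposite sign of the interaction, and the DBI models.

Let $a$ be the thickness of the shell. We measure lengths in units of $a$ and the field in units of $a/L_*^2$. Strong coupling then means $|X|\gtrsim1$, and the field equation is
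\begin{equation}
 \Box\phi+\p_\mu(B\,\p^\mu\phi)=0,\qquad B=P'(X)-1 . \label{eom}
\end{equation}
A free spherical shell with occupation number $\sim A^2$ is
\begin{equation}
 \phi_0=\frac Kr\,[f(t+r)-f(t-r)],\qquad K=\frac{AL_*^2}{a^2}. \label{sphere}
\end{equation}
Its incoming part has $X\simeq K^2ff'/r^3$, so that $r_*\sim K^{2/3}$~\cite{DP,DGK}. In these units the cutoff length is $(K/A)^{1/2}$. Thus (\ref{necessary}) holds at high energy, that is, for $K\gg1$ at fixed $A$.

\section{Shell of arbitrary shape}
\label{sec:general}

\subsection{Zeroth order solution}

For a unit vector $\omega$, put $u_\omega=t+\mathbf x\cdot\omega$ and $\ell_\mu=\p_\mu u_\omega=(1,\omega)$. We describe a general shell by the free wave
\begin{equation}
 \phi_0=K\int_{S^2}F\big(u_\omega-h(\omega),\omega\big)\,d\omega . \label{shell}
\end{equation}
The wavefront $h$ is any real measurable function. The profile $F(s,\omega)$ is measurable in $\omega$, smooth in $s$, and satisfies
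\begin{equation}
 |\p_s^kF(s,\omega)|\le \frac{M_k\,b(\omega)}{(1+|s|)^{2}}\quad(k\ge0),
 \qquad \int b^2\,d\omega\le1 . \label{profile}
\end{equation}
We take $b\geq 0$ to vanish outside the window $|\omega_2|\le1/\lambda_2$, $|\omega_3|\le1/\lambda_3$, where $\lambda_2,\lambda_3\ge1$, and we set $\Omega=1/(\lambda_2\lambda_3)$. The window has solid angle $\sim\Omega$. For $\lambda_2=\lambda_3=1$ it is the whole sphere.

The choice $F=f'(s)/2\pi$, $h=0$ gives (\ref{sphere}). The choice $h=-(r_2/a)P_2(\cos\theta)$ extends the deformation of~\cite{AMS} to arbitrary $r_2$. By Plancherel's theorem,
\begin{equation}
 \int|\p\phi_0|^2d^3x=8\pi^2K^2\int F^2\,ds\,d\omega , \label{plancherel}
\end{equation}
so the energy does not depend on $h$.

A shell that collapses exactly onto the event $(t,\mathbf x)$ has $h(\omega)=t+\mathbf x\cdot\omega$. This suggests the definitions
\begin{equation}
 \sigma=\sup_{t,\mathbf x}\int_{|t+\mathbf x\cdot\omega-h(\omega)|\le1}b\,d\omega,
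 \qquad \sigma_0=\int b\,d\omega,\qquad \kappa=K^2\sigma\sigma_0 .
\end{equation}
For constant $b$, the number $\sigma$ measures the largest solid angle on which the shell agrees with some sphere to within its thickness. Its square plays the role of the Strehl ratio in optics. We always have $\sigma\le\sigma_0\lesssim\Omega^{1/2}$.

In this section $\lesssim$ hides constants that depend only on $P$ and on $M_0,\dots,M_{10}$.

\begin{theorem}\label{thm1}
There is $c>0$, depending only on $P$ and $M_0,\dots,M_{10}$, with the following property. Suppose that
\begin{equation}
 \epsilon\equiv\kappa\,(1+K^2\Omega)^2\le c . \label{criterion}
\end{equation}
For any $t_0$, let $\phi$ solve (\ref{eom}) with the Cauchy data of $\phi_0$ at $t=t_0$. Then $\phi$ exists and is smooth for all $t\ge t_0$, and the scattered wave $\psi=\phi-\phi_0$ satisfies
\begin{equation}
 \sup|X|+\sup|\p\psi|\lesssim\epsilon,\qquad
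 \sup_{t\ge t_0}\sum_{|\alpha|\le8}\|\p\p^\alpha\psi(t)\|_{L^2(\mathbb R^3)}\lesssim\kappa K .
\end{equation}
\end{theorem}

The interaction is thus small everywhere. At all times, the energy of the scattered wave is $O(\kappa^2)$ times the incoming energy scale $K^2$. Since the bounds do not depend on $t_0$, the shell may start arbitrarily far away. For a closed shell ($\Omega=1$) with $K\ge1$, condition (\ref{criterion}) holds as soon as $\sigma$ is below a constant times
\begin{equation}
 K^{-6}\sim(a/r_*)^9 ,
\end{equation}
where $r_*$ is the classicalization radius of the spherical shell with the same energy.

The rest of this section proves the theorem. We use the standard local theory of symmetric hyperbolic systems~\cite{Majda}, applied to $\p\phi$. If $\p\phi(t_0)$ lies in every Sobolev space $H^k$ and is uniformly small, there is a unique local solution with the same regularity. It continues as long as $\p\phi$ stays uniformly small and $\p^2\phi$ stays bounded. All spacetime integrals below are over a strip $t_0\le t\le T$ on which this solution exists.

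\subsection{Null forms and energy flux}

The derivatives tangent to the null planes $u_\omega={\rm const}$ are $\nabla_\omega v=\nabla v-\omega\,\p_tv$. Let $\Sigma_{\omega,s}$ be the slab $s\le u_\omega\le s+1$. We measure energy and flux together by
\begin{equation}
 \|v\|^2=\sup_t\int|\p v|^2d^3x+\sup_{\omega,s}\int_{\Sigma_{\omega,s}}|\nabla_\omega v|^2d^4x .
\end{equation}
For covectors, write $[k,k']=|k\cdot k'|+|k\wedge k'|$, where $(k\wedge k')_{\mu\nu}=k_\mu k'_\nu-k_\nu k'_\mu$. Since $\p v=(\p_tv)\,\ell+(0,\nabla_\omega v)$ and $\ell$ is null,
\begin{equation}
 [\ell,\p v]\lesssim|\nabla_\omega v| . \label{good}
\end{equation}
We define the {\it opacity} of a covector field $k$ by
\begin{equation}
 \Op(k)=\sup|k|+\sup_{\|v\|\le1}\big\|[k,\p v]\big\|_{L^2(d^4x)} .
\end{equation}
It measures how strongly $k$ can disturb another wave. For functions we abbreviate $\Op(\chi)=\Op(\p\chi)$ and $[\chi,v]=[\p\chi,\p v]$.

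\begin{lemma}
Let $\Op(\chi),\Op(\chi')\le\delta$, and let $\Cu^\mu$ be either $(\p\chi\cdot\p\chi')\,\p^\mu v$ or $(\p\chi\cdot\p v)\,\p^\mu\chi'$. Then, for every $w$,
\begin{equation}
 \sup_t\int|\Cu||\p w|\,d^3x+\int|\Cu\cdot\p w|\,d^4x
 +\sup_{\omega,s}\int_{\Sigma_{\omega,s}}|\Cu\cdot\ell|\,|\p w|\,d^4x
 \lesssim\delta^2\|v\|\,\|w\| . \label{lemma}
\end{equation}
\end{lemma}

\begin{proof}
The first term is bounded using $|\p\chi|,|\p\chi'|\le\delta$. For the others we use the identities
\begin{align}
 (k_1\cdot k_2)(k_3\cdot k_4)&=(k_1\cdot k_4)(k_2\cdot k_3)
   +\tfrac12(k_1\wedge k_3)_{\mu\nu}(k_2\wedge k_4)^{\mu\nu},\label{id1}\\
 (k_1\cdot k_2)\,k_{3\mu}&=(k_1\cdot k_3)\,k_{2\mu}+k_1^\nu(k_2\wedge k_3)_{\nu\mu}.\label{id2}
\end{align}
For both forms of $\Cu$, we have $|\Cu\cdot\p w|\lesssim[\chi,v][\chi',w]+[\chi,w][\chi',v]$. This follows from (\ref{id1}) for the first form and is immediate for the second. From (\ref{id2}) and (\ref{good}),
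\begin{equation}
 |\p\chi\cdot\p\chi'|\,|\p w|\lesssim\delta\big([\chi,w]+[\chi',w]\big),\qquad
 |\ell\cdot\p\chi'|\,|\p w|\lesssim\delta|\nabla_\omega w|+[\chi',w]. \label{trade}
\end{equation}
Multiplying these by $|\ell\cdot\p v|\lesssim|\nabla_\omega v|$ and by $|\p\chi\cdot\p v|\le[\chi,v]$, respectively, bounds $|\Cu\cdot\ell||\p w|$ in the two cases. The Cauchy--Schwarz inequality gives (\ref{lemma}).
\end{proof}

The three terms in (\ref{lemma}) are exactly the errors in the weighted energy identity. Suppose that $\p_\mu J^\mu=0$, where
\begin{equation}
 J^\mu=\p^\mu w+H^{\mu\nu}\p_\nu w+V^\mu \label{current}
\end{equation}
and $H$ is symmetric. Put $\Lambda=\frac12\p w\cdot\p w+\frac12H^{\mu\nu}\p_\mu w\,\p_\nu w+V^\mu\p_\mu w$. Multiplying $\p_\mu J^\mu=0$ by $q(u_\omega)\,\p_tw$ and integrating over space gives
\begin{equation}
 \frac d{dt}\int q\,(\Lambda-J^0\p_tw)-\int q'\,(\Lambda-\ell_\mu J^\mu\p_tw)
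 =\int q\,\big(\tfrac12\p_tH^{\mu\nu}\p_\nu w+\p_tV^\mu\big)\p_\mu w . \label{energy}
\end{equation}
For $H=V=0$, the two brackets on the left are $\frac12|\p w|^2$ and $\frac12|\nabla_\omega w|^2$. We choose $q$ smooth and non-increasing, with $1\le q\le2$, with $-q'\ge\frac13$ on $[s,s+1]$, and with $q'$ bounded and supported in $[s-1,s+2]$. Then (\ref{energy}) controls $\|w\|$.

We shall commute the field equation with
\begin{equation}
 Z=(\p_t,\ \p_1,\ \lambda_2\p_2,\ \lambda_3\p_3).
\end{equation}
On (\ref{shell}), each $Z$ acts as $\p_s$ times one of $1,\omega_1,\lambda_2\omega_2,\lambda_3\omega_3$. These factors have modulus at most $1$ in the window. We claim that
\begin{equation}
 \|Z^\alpha\phi_0\|\lesssim K,\qquad \Op(Z^\alpha\phi_0)\lesssim\kappa^{1/2}\qquad(|\alpha|\le9). \label{free}
\end{equation}
The first bound follows from (\ref{plancherel}) and (\ref{energy}). For the second, let $\Gamma=b(\omega)(1+|u_\omega-h(\omega)|)^{-2}$. Splitting the range of $u_\omega-h$ into unit intervals gives $\int\Gamma\,d\omega\lesssim\sigma$ at every event. Hence $|\p Z^\alpha\phi_0|\lesssim K\sigma\le\kappa^{1/2}$. Moreover, by (\ref{good}),
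\begin{equation}
 [Z^\alpha\phi_0,v]^2\lesssim K^2\Big(\int\Gamma|\nabla_\omega v|\,d\omega\Big)^2
 \lesssim K^2\sigma\int\Gamma|\nabla_\omega v|^2d\omega .
\end{equation}
We integrate over spacetime at fixed $\omega$, slab by slab. The result is $\lesssim K^2\sigma\sigma_0\|v\|^2$, which proves (\ref{free}).

\subsection{Energy of the scattered wave}
\label{sec:energy}

In this subsection and the next, we assume that
\begin{equation}
 \Op(Z^\gamma\psi)\le\delta\quad(|\gamma|\le4),\qquad \kappa^{1/2}\le\delta , \label{bootstrap}
\end{equation}
where $\delta$ is below a small constant. Let $\Psi=\sum_{|\alpha|\le8}\|Z^\alpha\psi\|$, which is finite on the strip.

We first need the initial values. Solved for $\p_t^2\phi$, Eq.~(\ref{eom}) reads $\p_t^2\phi=\nabla^2\phi+\Theta(\p\phi)\,\nabla\p\phi$, with $\Theta$ smooth and of order $|\p\phi|^2$. Iterating this relation expresses $\p Z^\alpha\phi(t_0)$ through spatial $Z$-derivatives of $\p\phi(t_0)=\p\phi_0(t_0)$ of order at most $|\alpha|$. The linear part is $\p Z^\alpha\phi_0$, and the remainder is at least cubic. The $\lambda_i$ enter only through factors $1/\lambda_i\le1$. Hence, for $|\alpha|\le8$,
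\begin{equation}
 |\p Z^\alpha\psi|+|Z^\alpha(B\p\phi)|\lesssim\Big(\sum_{|\alpha'|\le8}|\p Z^{\alpha'}\phi_0|\Big)^3
 \qquad\text{at }t=t_0 . \label{initial}
\end{equation}
By (\ref{free}), the right side is $\lesssim\kappa^{3/2}$ in $L^\infty$, $\lesssim\kappa K$ in $L^2$, and $\lesssim\kappa^{1/2}K^2$ in $L^1$.

Now let $w=Z^\alpha\psi$ with $|\alpha|\le8$. It obeys $\p_\mu J^\mu=0$, with $J$ as in (\ref{current}), if we set
\begin{equation}
 V^\mu=Z^\alpha(B\p^\mu\phi)-H^{\mu\nu}\p_\nu w,\qquad
 H^{\mu\nu}=\begin{cases}B\eta^{\mu\nu}-P''(X)\,\p^\mu\phi\,\p^\nu\phi,&|\alpha|=8,\\ 0,&|\alpha|\le7.\end{cases}
\end{equation}
This $H$ removes from $V$ all terms containing $\p Z^\alpha\psi$ of order $8$.

Expand $V$, $\p_tV$, $H\p w$ and $(\p_tH)\p w$ by the Leibniz and chain rules. In doing so, insert $\phi=\phi_0+\psi$ and write an undifferentiated $B$ as $X$ times a smooth function of $X$. Every term is a smooth function of $X$, times one or more contractions $\p\chi\cdot\p\chi'$, times one vector $\p^\mu\chi''$. Each factor $\chi$ is a $Z$-derivative of $\phi_0$ or of $\psi$. The orders of these derivatives add up to at most $9$, and no $\psi$-factor has order above $8$.

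In particular, at most one factor has order above $4$. We keep the vector and one contraction, chosen so that this factor is kept. The remaining factors are bounded, by (\ref{free}) and (\ref{bootstrap}). Every term therefore has the form
\begin{equation}
 \vartheta\,(\p\chi_1\cdot\p\chi_2)\,\p^\mu\chi_3,\qquad|\vartheta|\lesssim1 . \label{cubic}
\end{equation}

We apply the Lemma to each term. If all three $\chi_i$ come from $\phi_0$, then (\ref{free}) bounds the left side of (\ref{lemma}) by $\kappa K\|w\|$, up to a constant. Otherwise we take for $v$ the $\psi$-factor of highest order. The other two factors have opacity $\lesssim\delta$, and the bound is $\delta^2\Psi\|w\|$. Integrating (\ref{energy}) in time, taking suprema and summing over $\alpha$, we obtain
\begin{equation}
 \Psi^2\lesssim(\kappa K)^2+\kappa K\,\Psi+\delta^2\Psi^2 .
\end{equation}
Since $\delta$ is small, it follows that
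\begin{equation}
 \Psi\lesssim\kappa K . \label{Psi}
\end{equation}

We record a consequence. In any term (\ref{cubic}),
\begin{equation}
 \|\p\chi_1\cdot\p\chi_2\|_{L^2(d^4x)}\lesssim\kappa^{1/2}K+\delta\Psi\lesssim\kappa^{1/2}K,
 \qquad\|\chi_3\|\lesssim K . \label{contraction}
\end{equation}
Here the first bound uses the opacity of one factor and the norm of the other, with the same choice of $v$ as above.

\subsection{Retarded solution as a sum of plane waves}
\label{sec:retarded}

It remains to bound the opacity of $\psi$. Fix $|\gamma|\le4$, and put $w=Z^\gamma\psi$ and $V^\mu=Z^\gamma(B\p^\mu\phi)$, so that $(\p_t^2-\nabla^2)w=\p_\mu V^\mu$.

All derivatives of $B\p\phi$ are integrable in space, since each term contains at least two $L^2$ factors. The Cauchy data of $\psi$ vanish, so Kirchhoff's formula shows that the same is true of $\psi$. We may therefore use the Radon transform and its inversion formula~\cite{Helgason},
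\begin{equation}
 \Rad g(p,\omega)=\int_{\mathbf x\cdot\omega=p}g,\qquad
 g(\mathbf x)=-\frac1{8\pi^2}\int\p_p^2\Rad g(\mathbf x\cdot\omega,\omega)\,d\omega .
\end{equation}

Define $W=\Rad(\p_tw+\omega\cdot\nabla w-V^0)$. Since $\Rad\,\p_i=\omega_i\p_p\Rad$, the wave equation becomes
\begin{equation}
 (\p_t-\p_p)W=\p_p\Rad(\ell_\mu V^\mu).
\end{equation}
Terms that are odd under $(p,\omega)\to(-p,-\omega)$ drop out of the inversion formula. With $G(t,s,\omega)=\p_p^2W(t,s-t,\omega)$, we thus have
\begin{align}
 \p_\nu w&=\delta_\nu^0V^0-\frac1{8\pi^2}\int\ell_\nu\,G(t,u_\omega,\omega)\,d\omega ,\label{rep}\\
 G(t,s,\omega)&=G(t_0,s,\omega)+\int_{t_0}^t\p_p^3\Rad(\ell_\mu V^\mu)(t',s-t',\omega)\,dt' .\label{G}
\end{align}

The first term of (\ref{rep}) is a sum of terms (\ref{cubic}) in which all three factors have opacity $\lesssim\delta$. By the first inequality in (\ref{trade}), its opacity is $\lesssim\delta^3$.

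For the second term, let $g_j(\omega)$, $j\in\mathbb Z$, be the supremum of $|G|$ over $t_0\le t\le T$ and $j\le s\le j+1$. At fixed $\omega$,
\begin{equation}
 \int G(t,u_\omega,\omega)^2\,|\nabla_\omega v|^2\,d^4x\le\|v\|^2\sum_jg_j(\omega)^2 .
\end{equation}
By (\ref{good}) and Minkowski's inequality, we conclude that
\begin{equation}
 \Op(w)\lesssim\delta^3+\int\Big(\sum_jg_j(\omega)^2\Big)^{1/2}d\omega . \label{Ow}
\end{equation}

To estimate $g_j$, put $\rho=(\omega_1^2+\lambda_2^2\omega_2^2+\lambda_3^2\omega_3^2)^{1/2}\ge1$. The relation $\Rad\,\p_i=\omega_i\p_p\Rad$ gives
\begin{equation}
 |\p_p^k\Rad g|\lesssim\rho^{-k}\sum_{|\alpha|=k}\Rad|Z^\alpha g|\qquad(k\le4). \label{weight}
\end{equation}
We also bound the supremum of a function on a unit interval by the $L^1$ norms of the function and its derivative on that interval. We treat the two terms of (\ref{G}) in turn.

The first term is $\p_p^2\Rad g$, where $g$ and its first three $Z$-derivatives are $\lesssim\kappa^{1/2}K^2$ in $L^1$, by (\ref{initial}). It therefore contributes $\lesssim\rho^{-2}\kappa^{1/2}K^2$ to $\sum_jg_j$. Its supremum is at most the $L^1$ norm of $\p_p^3\Rad g$, so it contributes $\lesssim\rho^{-3}\kappa^{1/2}K^2$ to $\sup_jg_j$. Its contribution to $(\sum_jg_j^2)^{1/2}$ is then $\lesssim\rho^{-5/2}\kappa^{1/2}K^2$.

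The second term contributes to $g_j$ at most a constant times
\begin{equation}
 \rho^{-3}\sum_{|\alpha|\le4}\int_{\Sigma_{\omega,j}}|\ell_\mu Z^\alpha V^\mu|\,d^4x
 \lesssim\rho^{-3}\sum\int_{\Sigma_{\omega,j}}|\p\chi_1\cdot\p\chi_2|\,|\nabla_\omega\chi_3|\,d^4x
 \lesssim\rho^{-3}K\sum\|\p\chi_1\cdot\p\chi_2\|_{L^2(\Sigma_{\omega,j})} .
\end{equation}
The unlabelled sums run over the terms (\ref{cubic}) of $Z^{\alpha+\gamma}(B\p\phi)$, with $|\alpha+\gamma|\le8$. The slabs tile the strip, so by (\ref{contraction}) the contribution to $(\sum_jg_j^2)^{1/2}$ is $\lesssim\rho^{-3}\kappa^{1/2}K^2$.

Finally,
\begin{equation}
 \int\rho^{-5/2}d\omega\lesssim\Omega .
\end{equation}
Indeed, where $|\omega_1|\ge\frac12$ we have $d\omega\lesssim d\omega_2\,d\omega_3$ and $\rho\gtrsim1+\lambda_2|\omega_2|+\lambda_3|\omega_3|$, which gives $\Omega$. Where $|\omega_2|\ge\frac12$ we have $d\omega\lesssim d\omega_1\,d\omega_3$ and $\rho\gtrsim\lambda_2+\lambda_3|\omega_3|$, which gives $\lambda_2^{-3/2}\lambda_3^{-1}\le\Omega$. The region $|\omega_3|\ge\frac12$ is treated in the same way, and the three regions cover the sphere.

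Since $\kappa^{1/2}K^2\Omega\le\epsilon^{1/2}$, Eq.~(\ref{Ow}) becomes
\begin{equation}
 \Op(Z^\gamma\psi)\le C_*\big(\epsilon^{1/2}+\delta^3\big)\qquad(|\gamma|\le4), \label{improved}
\end{equation}
where the constant $C_*\ge1$ is independent of $T$ and $\delta$.

\subsection{Solution for all times}

Set $\delta=4C_*\epsilon^{1/2}\geq\kappa^{1/2}$, and take $c$ in (\ref{criterion}) so small that the preceding estimates apply and $C_*\delta^2\le\frac14$. Then (\ref{bootstrap}) implies, through (\ref{improved}), the better bound $\Op(Z^\gamma\psi)\le\delta/2$.

For $T=t_0$ this better bound holds by (\ref{initial}), if $c$ is small. Lengthening the strip by a time $\tau$ raises $\Op(Z^\gamma\psi)$ by at most $O(\tau^{1/2})$, locally uniformly in the interval of existence. The reason is that $[\chi,v]$ has $L^2$ norm $\lesssim\tau^{1/2}\sup|\p\chi|\,\|v\|$ on the added layer. By continuity, (\ref{bootstrap}) holds throughout the interval of existence.

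It follows that $|\p\phi|+|\p^2\phi|\lesssim\epsilon^{1/2}$. The solution is therefore global, and $|X|\lesssim\epsilon$. The energy bound of the theorem is (\ref{Psi}). Sobolev's inequality in the variables $(x_1,x_2/\lambda_2,x_3/\lambda_3)$ gives
\begin{equation}
 |\p\psi|\lesssim\Omega^{1/2}\Psi\lesssim\kappa K\Omega^{1/2}\le\epsilon .
\end{equation}
This completes the proof of Theorem~\ref{thm1}.

\section{Planar and cylindrical cases}
\label{sec:planar}

Since $\sigma\sigma_0\lesssim\Omega$, Theorem~\ref{thm1} applies to {\it every} wavefront $h$ once
\begin{equation}
 K^2\Omega\le c' \label{narrow}
\end{equation}
for a small constant $c'$. The energy $\sim K^2$ can be arbitrarily large.

For a planar collision, take $\lambda_2=\lambda_3=\lambda\gg1$, $h=0$ and $F=b(\omega)f(s)$. Let $b=\lambda\,\hat b(\lambda\omega_2,\lambda\omega_3)$, where $\hat b\ge0$ is a fixed even bump function. For $|x_2|,|x_3|\ll\lambda$ and $|x_1|\ll\lambda^2$,
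\begin{equation}
 \phi_0\simeq{\rm const}\times\frac K\lambda\,[f(t+x_1)+f(t-x_1)] .
\end{equation}
This is the configuration of~\cite{AMS}, now with finite transverse area ${\cal A}_2=\lambda^2a^2$. In physical units,
\begin{equation}
 K^2\Omega=\frac{A^2L_*^4}{{\cal A}_2\,a^2},
\end{equation}
which is, up to a factor of $2$, the expansion parameter found there. Smallness of this parameter thus controls the exact four-dimensional solution, including edge effects, diffraction and late times. The conclusion persists for any corrugation of the shells whose momenta stay in the window, however large it is compared with the thickness.

The choice $\lambda_2=1$, $\lambda_3=\lambda$ describes a collapsing cylinder of length $\lambda a$. Although it focuses on its axis, it does not classicalize if $\lambda\ge K^2/c'$.

Condition (\ref{narrow}) is optimal up to the constant. Take $h=0$ and $F=b(\omega)f(s)$, with $b$ constant on the window and $\int b^2d\omega=1$. At $\mathbf x=0$ we have $\nabla\phi_0=0$ and $\p_t\phi_0=K\sigma_0f'(t)$, where $\sigma_0\sim\Omega^{1/2}$. Any field with $|\p\psi|\le|\p\phi_0|/10$ at the peak then has $X\gtrsim K^2\Omega$. For large $K^2\Omega$, the solution cannot be both nearly free and weakly coupled.

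\section{Large deviation from spherical symmetry}
\label{sec:large}

We return to a closed shell with $F=f'(s)/2\pi$, where $f\neq0$ is a real Schwartz function. We scale up its deformation by writing $h=D\,h_1(\omega)$. We say that the shape $h_1$ has a {\it spherical patch} if it coincides with an affine function $t_1+\mathbf x_1\cdot\omega$ on a set of positive measure. The center of the patch is the event $D(t_1,\mathbf x_1)$.

\begin{theorem}\label{thm2}
Let $h_1$ be measurable.

(i) Suppose that $h_1$ has no spherical patch, and fix any $K$. For all large $D$ the exact solution is global. As $D\to\infty$, the quantities $\sup|X|$, $\sup(|\psi|+|\p\psi|)$ and $\sup_t\|\p\psi\|_{L^2}$ tend to zero, uniformly in $t_0$.

(ii) Suppose that $h_1$ has a spherical patch. Let $R=c_fK^{2/3}$, where $c_f>0$ depends only on $f$. For all large $K$ and all $D\ge D_0(K)$, there is a segment of an ingoing light ray, at distances $R\le r\le2R$ from the center of the patch, with the following property. Any $C^1$ field $\phi$ either reaches $|X|\ge1$ on the segment, or differs there from $\phi_0$ by at least $10\%$ in $\phi$ or in $(\p_t+\p_r)\phi$.
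\end{theorem}

Part (ii) applies in particular to the exact solution, if it survives that long. Free, weakly coupled propagation therefore ends no later than the spherical radius $r_*\sim K^{2/3}$, and (\ref{necessary}) holds.

\begin{proof}
(i) By Theorem~\ref{thm1} and the inequality $\sup|\psi|\lesssim\|\nabla\psi\|_{H^1}$, it suffices to show that $\sigma\to0$. If this fails, there are $D_n\to\infty$ and affine functions $l_n$ such that the sets $\{|h_1-l_n|\le1/D_n\}$ have measure bounded below.

After passing to a subsequence, there are two cases. If the coefficients of $l_n$ converge to those of $l$, the indicator functions of these sets tend to zero outside $\{h_1=l\}$. If the coefficients diverge, the normalized $l_n$ converge to some $l\neq0$, and the indicator functions tend to zero outside $\{l=0\}$. Both exceptional sets have measure zero, so dominated convergence gives a contradiction.

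(ii) Move the center of the patch to the origin, and let $E$ be the set on which $h$ then vanishes. Outside $E$ we have $|h|\to\infty$ as $D\to\infty$. Hence $\phi_0$ converges, in $C^1$ on compact sets, to $(K/2\pi)\int_Ef'(u_\omega)\,d\omega$.

Let $\mathbf n$ be a density point of $E$. Choose $s$ with $f(s)f'(s)<0$. Changing the sign of the field if necessary, we may assume that $f(s)<0<f'(s)$. On the ray $\mathbf x=r\mathbf n$, $t=s-r$, we have $u_\omega=s-y$ with $y=r(1-\omega\cdot\mathbf n)$. Also $r\,d\omega=dy\,d\varphi$, where $\varphi$ is the azimuth about $\mathbf n$. Because $\mathbf n$ is a density point and $f$ decays rapidly, the limiting wave obeys
\begin{equation}
 \frac rK\,\phi_0\to\int_0^\infty f'(s-y)\,dy=f(s),\qquad
 \frac rK\,(\p_t+\p_r)\phi_0\to2f'(s)\qquad(r\to\infty). \label{ray}
\end{equation}
Taking first $R$ and then $D$ large, we make (\ref{ray}) accurate to $5\%$ on $R\le r\le2R$.

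Suppose that $\phi$ and $(\p_t+\p_r)\phi$ stay within $10\%$ of their free values on this segment. They are then within $20\%$ of $Kf(s)/r$ and $2Kf'(s)/r$. As $r$ falls from $2R$ to $R$, the field drops by at least $0.2\,K|f(s)|/R$. At some point of the segment we therefore have
\begin{equation}
 (\p_t-\p_r)\phi\le-0.2\,\frac{K|f(s)|}{R^2},\qquad(\p_t+\p_r)\phi\ge0.8\,\frac{Kf'(s)}R .
\end{equation}
The angular derivatives can only lower $X$, since
\begin{equation}
 -2X=-(\p_t+\p_r)\phi\;(\p_t-\p_r)\phi+|\nabla_\perp\phi|^2 .
\end{equation}
Thus $|X|\ge0.08\,K^2|f(s)f'(s)|/R^3$. This is at least $1$ for $c_f^3=0.08\,|f(s)f'(s)|$.
\end{proof}

A non-affine real-analytic shape has no spherical patch. Part (i) therefore covers every finite sum of multipoles that contains a multipole of degree at least $2$.

The proof of (ii) also shows that a smooth deformation must be large to have any effect. Let $h_1$ be of class $C^2$. After a translation, $h$ vanishes to second order at $\mathbf n$, so that $|h|\lesssim Dy/r$. For $r\gg D$ this changes the left sides of (\ref{ray}) by $O(D/r)$. The conclusion of (ii) thus holds for large $K$ whenever $D$ is below a small constant times $K^{2/3}$. This extends far beyond the range $D\ll1$ examined in~\cite{AMS}.

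For the quadrupole $h_1=\pm P_2(\cos\theta)$, where $D=|r_2|/a$, we can make (i) explicit. Put $z=\cos\theta$. After a rotation about the axis, we must bound the measure of the set where
\begin{equation}
 Q=z^2-e_0-e_1z-e_2\sqrt{1-z^2}\,\cos\varphi
\end{equation}
has modulus $\lesssim1/D$, uniformly in $e_0$, $e_1$ and $e_2\ge0$.

Where $\sin^3\theta\ge e_2$, we have $\p_z^2Q\ge1$, so the measure in $z$ is $\lesssim D^{-1/2}$ for each $\varphi$. Where $\sin^3\theta<e_2$, the measure in $\varphi$ is $\lesssim(De_2\sin\theta)^{-1/2}$. Integrating this against $\sin\theta\,d\theta$ over that region again gives $\lesssim D^{-1/2}$. Hence $\sigma\lesssim D^{-1/2}$. For large $K$ we obtain
\begin{equation}
 \begin{array}{ll}
 \text{classicalization radius at least of order }r_* &\text{ if }\ |r_2|/a\le c_1K^{2/3},\\[2pt]
 \text{no classicalization at any time} &\text{ if }\ |r_2|/a\ge c_2K^{12},
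 \end{array}
\end{equation}
where the positive constants $c_1$ and $c_2$ do not depend on $K$.

\section{Conclusion}
\label{sec:conclusion}

We have shown that a shell of any shape and any energy propagates almost freely for all time if it satisfies (\ref{criterion}). This turns the first order indication of~\cite{AMS} into a statement about exact solutions, and extends it to closed shells with caustics. Only the behavior of $P$ near $X=0$ enters, so the conclusion is the same for all the higher order interactions considered there. For planar and cylindrical shells the condition is optimal up to a constant. For closed shells, classicalization survives an unlimited deformation exactly when part of the shell is a piece of a sphere.

Two limits should be stated. First, we do not claim that the exponent in the closed-shell condition $\sigma\lesssim K^{-6}$ is optimal. A patch made of two antipodal caps gives a free wave with $X\sim K^2\sigma^2$ at the focus, so the best exponent lies between $1$ and $6$. Second, our results are classical. They determine when the signal (\ref{necessary}) is present or absent, and they do not decide whether the quantum theory is unitarized.

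\begin{thebibliography}{99}
\bibitem{DGGK} G.~Dvali, G.~F.~Giudice, C.~Gomez and A.~Kehagias, {\it UV-completion by classicalization}, arXiv:1010.1415.
\bibitem{DP} G.~Dvali and D.~Pirtskhalava, {\it Dynamics of unitarization by classicalization}, arXiv:1011.0114.
\bibitem{DGK} G.~Dvali, C.~Gomez and A.~Kehagias, {\it Classicalization of gravitons and Goldstones}, arXiv:1103.5963.
\bibitem{AMS} R.~Akhoury, S.~Mukohyama and R.~Saotome, {\it No classicalization beyond spherical symmetry}, arXiv:1109.3820.
\bibitem{PR} R.~Percacci and L.~Rachwal, {\it On classicalization in nonlinear sigma models}, arXiv:1202.1101.
\bibitem{BRT} N.~Brouzakis, J.~Rizos and N.~Tetradis, {\it On the dynamics of classicalization}, arXiv:1109.6174.
\bibitem{RT} J.~Rizos and N.~Tetradis, {\it Dynamical classicalization}, arXiv:1112.5546.
\bibitem{BN} E.~Berteaux and F.~Nortier, {\it Fate of Vainshtein screening for UV/IR mixing with a $P(X)$ Higgs classicalizer}, arXiv:2611.30764.
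\bibitem{Lindblad} H.~Lindblad, Proc.\ Amer.\ Math.\ Soc.\ {\bf 132}, 1095 (2004).
\bibitem{Stefanov} A.~Stefanov, {\it Global regularity for the minimal surface equation in Minkowskian geometry}, Forum Math.\ {\bf 23} (2011).
\bibitem{WW} J.~Wang and C.~Wei, {\it Global existence of smooth solution to relativistic membrane equation with large data}, arXiv:1708.03839.
\bibitem{AP} J.~Anderson and F.~Pasqualotto, {\it Global stability for nonlinear wave equations with multi-localized initial data}, arXiv:1906.02617.
\bibitem{ZZ} Z.~Zhang and Y.~Zhou, {\it Non-time-decaying global classical solutions to nonlinear wave equations in 3D under the null condition}, arXiv:2608.29500.
\bibitem{CR} R.~Carles and J.~Rauch, {\it Focusing of spherical nonlinear pulses in $\mathbb R^{1+3}$, III}, arXiv:math/0212288.
\bibitem{KM} S.~Klainerman and M.~Machedon, Comm.\ Pure Appl.\ Math.\ {\bf 46}, 1221 (1993).
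\bibitem{Alinhac} S.~Alinhac, Invent.\ Math.\ {\bf 145}, 597 (2001).
\bibitem{Tataru} D.~Tataru, Amer.\ J.\ Math.\ {\bf 123}, 37 (2001).
\bibitem{KRT} S.~Klainerman, I.~Rodnianski and T.~Tao, J.\ Anal.\ Math.\ {\bf 87}, 299 (2002).
\bibitem{Majda} A.~Majda, {\it Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables} (Springer, 1984), Chap.~2.
\bibitem{Helgason} S.~Helgason, {\it The Radon Transform}, 2nd ed.\ (Birkh\"auser, 1999), Chap.~I.
\end{thebibliography}

\end{document}
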